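\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\title{The exact extent of the reals not $n$-generic\\ relative to any perfect tree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corr}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\KlO}{\mathcal{O}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\NG}{\mathrm{NG}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\cat}{{}^\frown}
\begin{document}
\maketitle

\begin{abstract}
A path through a perfect tree $T$ is $n$-generic relative to $T$ if it meets or avoids, within $T$, each $\Sigma^0_n(T)$ set of strings. Anderson proved that the set $\NG_n$ of reals which have this property for no perfect tree is countable. We find the optimal bound on this set. The reals recursive in a member of $\NG_n$ are exactly those defined by applying the game quantifier to a finite Boolean combination of $\Sigma^0_n$ relations. They are the reals of a level of $L$, which we identify for every $n$. Next, we show that $\ZFC^-$ with $k$ iterates of the power set of $\omega$ proves $\NG_n$ countable if and only if $n\le k+2$. Finally, we determine which hyperdegrees meet $\NG_n$. For $n=1$ they are those of the finite iterates of the hyperjump. This gives a negative answer to Anderson's question whether every member of $\NG_1$ is hyperarithmetic.
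\end{abstract}

\section{Introduction}

Whether a real looks generic depends on the space in which it is viewed. A real that is far from generic in $2^\omega$ may be a typical path through a thinner tree. Anderson \cite{And} made this precise as follows. Throughout, $n\ge1$, and perfect trees are subtrees of $2^{<\omega}$.

\medskip\noindent\textbf{Definition:} A path $X$ through a perfect tree $T$ is \emph{$n$-generic relative to $T$} if, for each $\Sigma^0_n(T)$ set $S$ of strings, some initial segment of $X$ either lies in $S$ or has no extension in $S\cap T$. We write $\NG_n$ for the set of reals that are not $n$-generic relative to any perfect tree.

\medskip
The main theorem of \cite{And} is that $\NG_n$ is countable. Its proof uses $\Pi^0_{n+3}$ determinacy, and with it $n$ iterates of the power set of $\omega$. Anderson also showed that no fixed finite number of iterates suffices for all $n$, and that the finite iterates $\KlO^{(j)}$ of the hyperjump lie in $\NG_2$. He left open whether every member of $\NG_1$ is hyperarithmetic. In this paper we close the gap between the upper and lower bounds at every level. The answer is given by games on $\omega$, in which player I wins if the play belongs to the payoff set.

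\medskip\noindent\textbf{Definition:} Let $\B_n$ be the class of finite Boolean combinations of $\Sigma^0_n$ relations, and $\B_n(Z)$ its relativization to $Z$. For $A\subseteq\omega\times\omega^\omega$, let $W(A)$ be the set of $e$ such that I has a winning strategy for the payoff set $\{x\mid A(e,x)\}$. Let $\G_n=\{W(A)\mid A\in\B_n\}$.

\medskip
The set $\G_n$ is countable by its definition. Our main result, Theorem \ref{main}, is that for every $n$
$$\{Z\mid Z\le_T X\mbox{ for some }X\in\NG_n\}=\G_n .$$
It follows that $\G_n=2^\omega\cap L_{\gamma_n}$, where $\gamma_n$ is the least ordinal $\gamma$ such that every $\B_n$ game has a winning strategy in $L_\gamma$. These ordinals have explicit descriptions (Proposition \ref{gone} and Theorem \ref{ordinals}).
\begin{itemize}
\item $\gamma_1$ is $\omega^{CK}_\omega$, the least limit of admissible ordinals.
\item $\gamma_2$ is the supremum over $m$ of the least admissible $\delta$ such that $m$ earlier levels of $L$ are $\Sigma_1$-elementary in $L_\delta$.
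\item $\gamma_{k+3}$ is the supremum over $m$ of the least admissible $\delta>\omega$ such that $L_\delta$ satisfies $\Sigma_m$-Collection and has at least $k$ uncountable cardinals.
\end{itemize}

We also find the exact number of power sets needed. For $n\ge3$, the countability of $\NG_n$ can be proved from $\ZFC^-$ with $n-2$ iterates of the power set of $\omega$, but not with $n-3$ (Theorem \ref{power}). Lastly, we describe $\NG_n$ itself up to hyperarithmetic equivalence. A real $Z$ has the hyperdegree of a member of $\NG_n$ if and only if $Z\in L_{\omega_1^Z}$ and $\omega_1^Z<\gamma_n$ (Theorem \ref{hyper}). The set $\NG_1$ already meets the Turing degree of every $\KlO^{(j)}$, so the answer to Anderson's question is no.

Anderson's arguments followed the work of Reimann and Slaman \cite{RS2} on randomness for continuous measures. The reals that are not 1-random for any such measure are all hyperarithmetic \cite{RS1}, so the two theories differ at the first level. Our upper bound uses neither the cone theorem nor Kumabe--Slaman forcing. It composes infinitely many winning strategies, in the manner of the Martin--Monk proof that the Wadge order is well-founded \cite[21.15]{KeBook}. The lower bound is built from the best strategies of Moschovakis's third periodicity theorem \cite[6E]{Mos}. Section 4 uses the comparison of models of $V=L$ introduced by Friedman \cite{Fr} and refined by Martin \cite{MarBook}. That method was adapted to finite Boolean combinations by Montalb\'an and Shore \cite{MS} and by Aguilera and Kouptchinsky \cite{AK}. For standard facts on hyperdegrees and admissible ordinals see \cite{Sacks}.

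\section{An Upper Bound from Games}

We show in this section that $\NG_n\subseteq\G_n$. The plan is to fix a rule that selects a generic path in each perfect tree, and then to build a tree in which the rule selects a given real $X$. At a splitting node we let two players build the two halves of the tree, each trying to make the rule select the other half. If $X\notin\G_n$, the split can be placed so that the winner's half misses $X$. We hand that half to the winning strategy and continue in the other.

We first need some closure properties of $\G_n$. Fix $n$. All our games are Borel, hence determined \cite{Martin}. Strings, functions and strategies are identified with their codes. Note that $\B_n$ is closed under substitution of recursive functionals, including those defined only on a $\Sigma^0_1$ set.

For $x\in\omega^\omega$ let $J(x)=x\oplus h$, where $h(e)=s+1$ if $\{e\}^x(e)$ halts in exactly $s$ steps and $h(e)=0$ if it diverges. Let $x^*=J^{n-1}(x)$. The graph of $J$ is closed, and we have the following.
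\begin{itemize}
\item[(J1)] $x^*\equiv_T x^{(n-1)}$ uniformly. So the $\Sigma^0_n$ properties of $x$ are those uniformly r.e.\ in $x^*$.
\item[(J2)] If $x_i\to x$ and $x_i^*\to y$, then $y=x^*$.
\end{itemize}

\begin{lemma}\label{query}
Fix $q\in\omega$. Suppose an algorithm with oracle $x^*$ may also ask at most $q$ questions of the form ``does this $\Sigma^0_n$ statement hold of $x$?''. Then the set of $x$ on which it halts with a given output is in $\B_n$.
\end{lemma}
\begin{proof}
For $v\in2^q$, run the algorithm with the answers supplied by $v$. Let $H_v(x)$ say that whenever $v(j)=1$, this run reaches its $j$th question and the true answer is yes. This is $\Sigma^0_n$, as is the statement that the run gives the output. The true sequence of answers, padded with zeros, is the lexicographically greatest $v$ such that $H_v(x)$.
\end{proof}

\begin{lemma}\label{closure}
If $Z\in\G_n$ and $A\in\B_n(Z)$, then $W(A)\in\G_n$. Hence $\G_n$ is a Turing ideal closed under the hyperjump.
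\end{lemma}
\begin{proof}
Let $Z=W(C)$ and $A(e,x)\leftrightarrow A'(e,x,Z)$, with $C,A'\in\B_n$. Modify the $e$th game of $A$ as follows. With his $j$th move, I also announces a bit $z(j)$. Instead of replying, II may challenge this bit. The players then abandon $x$ and play the $j$th game of $C$, with I taking the first player's side if $z(j)=1$ and the second player's side otherwise. If there is no challenge, I wins iff $A'(e,x,z)$.

The new payoff relation is in $\B_n$, and the winner is unchanged. Indeed, if I wins the old game, he follows his strategy and announces $Z$. If II wins it, she follows her strategy and challenges the first false bit, if there is one.

For the last statement, $\G_n$ is clearly closed under joins. The sets recursive in $Z$, and also $\KlO^Z$, have the form $W(A)$ with $A\in\Sigma^0_1(Z)$.
\end{proof}

Next we find winning strategies in $\G_n$. This is a case of the third periodicity theorem. We give the proof because Section 3 depends on an additional feature: the auxiliary games are no more complicated than the original one.

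Call $e$ an \emph{$m$-index} if, for every $x$, the function $\{e\}^{x^*}$ is the characteristic function of a set $E(x)\subseteq\omega$ which contains $0$ and is a union of at most $m$ intervals. It is then an index for
$$D_e=\{x\mid E(x)\mbox{ is finite}\}.$$
For $x\in D_e$ and $i\in\omega$ put
$$\varphi_i(x)=(\max E(x),\ x^*(0),\dots,x^*(i-1),\ x(2i)).$$
We order these tuples lexicographically. Write $x<_iy$ if $x\in D_e$ and either $y\notin D_e$ or $\varphi_i(x)<\varphi_i(y)$. This relation is asymmetric.

\begin{lemma}\label{index}
\begin{enumerate}
\item Every $\B_n$ subset of $\omega^\omega$ has an $m$-index for some $m$.
\item For each $m$, there is a $\B_n$ relation in $(e,x)$ that agrees with ``$x\in D_e$'' whenever $e$ is an $m$-index.
\item From an $m$-index $e$ and a number $i$ we can compute an $m$-index for $\{x\oplus y\mid x<_iy\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
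(1) By (J1), membership in the set has an $x^*$-recursive approximation with a fixed bound on the number of changes. Let $E(x)$ consist of $0$ and the stages at which the approximation says no.

(2) Consider the maximal intervals of $E(x)$. The set is finite iff, for some $j\le m$, there are at least $j$ right endpoints and there are not at least $j+1$ left endpoints.

(3) Define $\varphi_{i,s}(x)$ for all $x$ as we defined $\varphi_i(x)$, but with $E(x)\cap[0,s]$ in place of $E(x)$. It is nondecreasing in $s$. Let
$$E'=E(x)\cup\{s\mid\varphi_{i,s}(x)\ge\varphi_{i,s}(y)\}.$$
This set is uniformly recursive in $(x\oplus y)^*$, and it is finite iff $x<_iy$. If $s-1\notin E'$ and $s\notin E(x)$, then
$$\varphi_{i,s}(x)=\varphi_{i,s-1}(x)<\varphi_{i,s-1}(y)\le\varphi_{i,s}(y),$$
so $s\notin E'$. Thus every left endpoint of $E'$ is a left endpoint of $E(x)$, and there are at most $m$ of them.
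\end{proof}

Let $e$ be an $m$-index, $p$ a position of length $2i$, and $a\ne b$ numbers. In the \emph{comparison game} $C(e,p,a,b)$, players $P_a$ and $P_b$ build plays $x\supset p\cat a$ and $y\supset p\cat b$. Player $P_a$ makes the moves of I in $x$ and those of II in $y$, and $P_b$ makes the others. Each round consists of the two moves of II followed by the two moves of I. Within each of these pairs, the player with the larger subscript goes first. Player $P_a$ wins iff $x<_iy$. Thus $C(e,p,a,b)$ and $C(e,p,b,a)$ have the same order of play, and differ only in the payoff.

We regard $C(e,p,a,b)$ as an ordinary game with $P_a$ as player I, adding an ignored first move if $a<b$. By Lemma \ref{index} it has an $m$-index $c(e,p,a,b)$, where $c$ is recursive. Call $a$ the \emph{best move} at $p$ if $P_a$ has a winning strategy in $C(e,p,a,b)$ for every $b\ne a$. By asymmetry there is at most one best move.

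\begin{lemma}[after Moschovakis]\label{best}
If I has a winning strategy for $D_e$, then always making the best move is a well-defined winning strategy.
\end{lemma}
\begin{proof}
Suppose I wins from $p$, of length $2i$, and there is no best move. Let $a_0$ be a winning move. By determinacy, choose successively $a_{j+1}\ne a_j$ and a winning strategy $\pi_j$ for $P_{a_{j+1}}$ in $C(e,p,a_j,a_{j+1})$. We build plays $x_j\supset p\cat a_j$. A winning strategy makes the moves of I in $x_0$, and $\pi_j$ makes the moves of II in $x_j$ and of I in $x_{j+1}$.

In a given round, the move of II in $x_j$ has to wait for that in $x_{j+1}$ only if $a_{j+1}<a_j$. This cannot hold for all large $j$, so all the moves of II are determined. The moves of I then follow in order of increasing $j$. By induction $x_j\in D_e$ and $\varphi_i(x_{j+1})<\varphi_i(x_j)$ for all $j$, ties being excluded by the last coordinate. This is impossible.

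So there is a best move $a$. Player I still wins from $p\cat a$, since a winning strategy for $P_a$ in a comparison game ensures $x\in D_e$. Hence the strategy is well defined.

Let $z$ be a play following it. We build plays $x_i\supset z|2i$. A winning strategy makes the moves of I in $x_0$. Once $b=x_i(2i)$ is known, we link $x_{i+1}$ to $x_i$ as follows, where $a=z(2i)$. If $a\ne b$, a winning strategy for $P_a$ in $C(e,z|2i,a,b)$ makes the remaining moves of I in $x_{i+1}$ and of II in $x_i$. If $a=b$, these moves are copied from the other play, so that $x_{i+1}=x_i$. At stage $r$ this determines $x_0(2r),\dots,x_r(2r)$ in turn. Starting from $x_{r+1}(2r+1)=z(2r+1)$, it then determines $x_r(2r+1),\dots,x_0(2r+1)$.

We obtain $x_i\in D_e$ and $\varphi_i(x_{i+1})\le\varphi_i(x_i)$ for all $i$. For each $l$, the tuples $(\max E(x_i),x_i^*|l)$ are therefore nonincreasing for $i\ge l$, and so eventually constant. By (J2), $x_i^*\to z^*$. Hence each member of $E(z)$ lies in $E(x_i)$ for all large $i$, and is at most the eventual value of $\max E(x_i)$. So $z\in D_e$.
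\end{proof}

\begin{corr}\label{strat}
If $Z\in\G_n$, the winner of any $\B_n(Z)$ game has a winning strategy in $\G_n$.
\end{corr}
\begin{proof}
Since $\B_n(Z)$ is closed under complements, we may assume the winner is I. Relativize Lemmas \ref{index} and \ref{best} to $Z$. By Lemmas \ref{index}(2) and \ref{closure}, the set of $(p,a,b)$ such that $P_a$ wins the comparison game is in $\G_n$. The best strategy is arithmetic in this set.
\end{proof}

We now carry out the plan. A \emph{code} is any function $U:2^{<\omega}\to2^{<\omega}$. Its \emph{level} $l$ is its restriction to strings of length $l$. Coding each level by a number, we identify the set of codes with $\omega^\omega$. For $G\in2^\omega$, let $U[G]$ be the concatenation
$$U(\langle\rangle)\ G(0)\ U(G|1)\ G(1)\ U(G|2)\ G(2)\cdots.$$
For a string $\nu$, define $U[\nu]$ in the same way, ending with $U(\nu)$. The reals $U[G]$ are the paths through a perfect tree $T_U\le_TU$. We write $\langle\rho;V_0,V_1\rangle$ for the code $U$ with $U(\langle\rangle)=\rho$ and $U(b\cat\nu)=V_b(\nu)$.

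\begin{lemma}\label{select}
Let $g:\omega^\omega\to2^\omega$ be such that $\{U\mid g(U)(i)=1\}\in\B_n$ for each $i$. For every real $X\notin\G_n$ there is a code $U$ with $X=U[g(U)]$.
\end{lemma}
\begin{proof}
We define strings $\rho_i$ and bits $b_i$ with $X=\rho_0b_0\rho_1b_1\cdots$, and maps $H_i$ from codes to codes. Each $H_i$ will be recursive in a member of $\G_n$, and for every code $V$ the following will hold.
\begin{enumerate}
\item $H_i(V)$ has the form $\langle\rho_i;V_0,V_1\rangle$ with $V_{b_i}=V$.
\item Level $l$ of $H_i(V)$ depends only on the levels of $V$ below $l$.
\item $g(H_0\circ\dots\circ H_i(V))(i)=b_i$.
\end{enumerate}

At step $i$, let $F=H_0\circ\dots\circ H_{i-1}$ and write $X=\rho_0b_0\cdots\rho_{i-1}b_{i-1}Y$. For each string $\rho$ consider the game in which players $0$ and $1$ alternately play the levels of codes $V_0$ and $V_1$, and player $b$ wins iff
$$g(F(\langle\rho;V_0,V_1\rangle))(i)=1-b.$$
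Let $w(\rho)$ be the player with a winning strategy. By Lemma \ref{closure}, $w\in\G_n$.

If $Y(l)=w(Y|l)$ for all $l$, then $X\le_Tw$, contrary to $X\notin\G_n$. So there is an initial segment $\rho_ib_i$ of $Y$ with $w(\rho_i)=1-b_i$. By Corollary \ref{strat}, player $1-b_i$ has a winning strategy in $\G_n$ for the game at $\rho_i$. Let $H_i(V)=\langle\rho_i;V_0,V_1\rangle$, where $V_{b_i}=V$ and $V_{1-b_i}$ is the response of this strategy to $V$. Then (1)--(3) hold.

By (2), a recursion on levels, carried out for all $i$ at once, gives codes $U_i$ such that $U_i=H_i(U_{i+1})$ for every $i$. Let $U=U_0$. By (3), $g(U)=b_0b_1\cdots$. By (1), $U[g(U)]=\rho_0b_0\rho_1b_1\cdots=X$.
\end{proof}

For the rule $g$ we use a uniform version of the existence of an $\omega$-r.e.\ 1-generic real (see \cite[Section 5]{And}).

\begin{theorem}\label{upper}
Every real outside $\G_n$ is $n$-generic relative to some perfect tree.
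\end{theorem}
\begin{proof}
Given $U$, let $S_0,S_1,\dots$ be the standard list of sets of strings r.e.\ in $U^*$. Put $\nu_0=\langle\rangle$. If $\nu_j$ has an extension in $S_j$, let $\nu_{j+1}$ be the first one enumerated, followed by $0$. Otherwise let $\nu_{j+1}=\nu_j0$. Then $g(U)=\bigcup_j\nu_j$ meets or avoids every $\Sigma^0_n(U)$ set. Its $i$th bit is computed from $U^*$ with $i+1$ questions of the kind allowed in Lemma \ref{query}.

Let $X\notin\G_n$. By Lemma \ref{select}, there is a $U$ with $X=U[G]$, where $G=g(U)$. Given a $\Sigma^0_n(T_U)$ set $S$, let $S'$ be the $\Sigma^0_n(U)$ set of $\nu$ such that $U[\nu]$ has an initial segment in $S$. If $G$ meets $S'$, then $X$ meets $S$. If $G|l$ has no extension in $S'$, then $U[G|l]$ has no extension in $S\cap T_U$. So $X$ is $n$-generic relative to $T_U$.
\end{proof}

\section{The Upper Bound Is Attained}

Given a binary relation $R$, say that $x$ \emph{beats} $y$ if $R(x,y)$ and not $R(y,x)$. We show that for $R\in\B_n$, an $n$-generic path cannot beat almost all of its neighbors. We then construct reals, cofinal in $\G_n$, that do so.

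We use the standard analysis of Cohen forcing \cite{Joc}, transferred to a perfect tree $T$. For each $\Sigma^0_n$ property $P$, the nodes forcing $P$ form a $\Sigma^0_n(T)$ set closed under extension, and an $n$-generic path satisfies $P$ iff it meets this set. In particular, a $\Pi^0_n$ property of an $n$-generic path holds for comeager many paths in some neighborhood of it. The same analysis applies to pairs of paths, with pairs of nodes as conditions.

If $X$ is $n$-generic relative to $T$, then $(X,Y)$ is an $n$-generic pair for comeager many paths $Y$. To see this, take a $\Sigma^0_n(T)$ set $D$ of pairs closed under extension, and a node $\tau$. Since $X$ meets or avoids $\{\sigma\mid\exists\tau'\supseteq\tau\ (\sigma,\tau')\in D\}$, some extension of $\tau$ ensures that $(X,Y)$ meets or avoids $D$.

\begin{lemma}\label{beat}
Let $R\in\B_n$, let $X$ be $n$-generic relative to $T$, and let $\sigma_0\subset X$. Then $X$ does not beat comeager many of the paths through $T$ that extend $\sigma_0$.
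\end{lemma}
\begin{proof}
Suppose it does. Let $R$ be a Boolean combination of the $\Sigma^0_n$ relations $P_1,\dots,P_r$, and put $P_{-j}(x,y)\leftrightarrow P_j(y,x)$. Let $\pi(x,y)=\{j\mid P_j(x,y)\}$. There is a family $\mathcal F$ of subsets of $\{\pm1,\dots,\pm r\}$, never containing both $F$ and $-F$, such that $x$ beats $y$ iff $\pi(x,y)\in\mathcal F$. For nodes $\rho,\tau$ let $\pi(\rho,\tau)$ be the set of $j$ such that $(\rho,\tau)$ forces $P_j$. We define forcing symmetrically, so that $\pi(\tau,\rho)=-\pi(\rho,\tau)$.

Call a path $Y$ \emph{good} if $X$ beats $Y$ and $(X,Y)$ is $n$-generic. Every node extending $\sigma_0$ lies on a good path. For $\sigma_0\subseteq\sigma\subset X$, let $d(\sigma)$ be the largest size of $\pi(X,Y)$ for good $Y\supset\sigma$. This is nonincreasing, so after extending $\sigma_0$ we may assume it has a constant value $d$. Let
$$S=\{\tau\in T\mid\exists\rho\in T\ \exists F\in\mathcal F\ [\rho\supseteq\sigma_0\ \wedge\ |F|=d\ \wedge\ F\subseteq\pi(\rho,\tau)]\}.$$
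This set is $\Sigma^0_n(T)$. Every $\sigma$ with $\sigma_0\subseteq\sigma\subset X$ has an extension in $S$: choose a good $Y\supset\sigma$ with $|\pi(X,Y)|=d$, and take long initial segments $\rho\subset X$ and $\tau\subset Y$.

By genericity some $\tau\subset X$ lies in $S$, with witnesses $\rho$ and $F$. Choose a good $Y\supset\rho$. Then $-F\subseteq\pi(\tau,\rho)\subseteq\pi(X,Y)$, and $|\pi(X,Y)|\le d$. So $-F=\pi(X,Y)\in\mathcal F$, a contradiction.
\end{proof}

\begin{corr}\label{champ}
Let $R\in\B_n$ be a relation on $\omega^\omega$, and suppose $f$ beats every $g\ne f$. Then the real $1^{f(0)}0\,1^{f(1)}0\cdots$ belongs to $\NG_n$.
\end{corr}
\begin{proof}
Under this coding, $R$ becomes the restriction of a $\B_n$ relation on $2^\omega$ to the reals with infinitely many zeros. The other reals form a countable set, which is meager in every perfect tree. Apply Lemma \ref{beat}.
\end{proof}

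Our function $f$ will consist of a best strategy, the best strategies in the comparison games that justify its moves, those that justify their moves, and so on. Any other function disagrees with $f$ about some move, and we settle the dispute by playing the comparison game. By Lemma \ref{index}(3), all these games have $m$-indices for a single $m$.

\begin{theorem}\label{main}
For every $n\ge1$, a real is recursive in a member of $\NG_n$ if and only if it belongs to $\G_n$.
\end{theorem}
\begin{proof}
One direction follows from Theorem \ref{upper} and Lemma \ref{closure}. For the other, let $Z=W(A)$ with $A\in\B_n$. Consider the game in which, after an ignored first move, II names a number $j$, I chooses a side in the $j$th game of $A$, and that game is played. This is a $\B_n$ game won by I, and every winning strategy computes $Z$. Let $e_0$ be an $m$-index for it.

We work with functions $f:\omega^{<\omega}\to\omega$. They are identified with members of $\omega^\omega$ by a recursive list of $\omega^{<\omega}$ in which every string follows its proper initial segments. Each $f$ assigns to each $u\in\omega^{<\omega}$ a \emph{state} $(e,p)$, where $e$ is an $m$-index and $p$ is a position of even length. The empty string has state $(e_0,\langle\rangle)$. If $u$ has state $(e,p)$ and $f(u)=a$, then
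\begin{itemize}
\item $u\cat(2d)$ has state $(e,p\cat a\cat d)$;
\item $u\cat(2b+1)$ has state $(c(e,p,a,b),\langle\rangle)$, for $b\ne a$;
\item $u\cat(2a+1)$ has state $(e_0,\langle\rangle)$.
\end{itemize}
The state of $u$ depends only on the values of $f$ at proper initial segments of $u$. Let $f_u$ be the strategy for I that answers the moves $d_1,\dots,d_r$ of II with $f(u\cat\langle2d_1,\dots,2d_r\rangle)$.

We define $R(f,g)$, which is false if $f=g$. Otherwise let $u$ be the first string at which they differ. Both assign $u$ the same state $(e,p)$, with $p$ of length $2i$, say. Let $a=f(u)$ and $b=g(u)$. Play the comparison game, using $f_{u\cat(2b+1)}$ for $P_a$ and $g_{u\cat(2a+1)}$ for $P_b$. This produces $x\supset p\cat a$ and $y\supset p\cat b$. Let $R(f,g)$ hold iff $x<_iy$ in the sense of $e$. Interchanging $f$ and $g$ produces the same two plays, so $R$ is asymmetric. Once $u$ is found, the run and the $m$-index $c(e,p,a,b)$ are computed from $f\oplus g$. So $R\in\B_n$ by Lemma \ref{index}(2).

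Now define $f$ by recursion: if $u$ has state $(e,p)$, let $f(u)$ be the best move at $p$ for $D_e$. Inductively, I wins $D_e$ and $p$ follows his best strategy, so this move exists by Lemma \ref{best}. Given $g\ne f$, and with the notation above, $f_{u\cat(2b+1)}$ is the best strategy for $P_a$ in $C(e,p,a,b)$. It is winning, so $f$ beats $g$. Also $Z\le_Tf_{\langle\rangle}\le_Tf$. Corollary \ref{champ} completes the proof.
\end{proof}

\begin{corr}\label{level}
$\G_n=2^\omega\cap L_{\gamma_n}$ and $\gamma_n=\sup\{\omega_1^X\mid X\in\NG_n\}$. Every $X\in\NG_n$ satisfies $X\in L_{\omega_1^X}$ and $\omega_1^X<\gamma_n$.
\end{corr}
\begin{proof}
By the theorem of Guaspari, Kechris and Sacks \cite{Ke}, every member $X$ of a countable $\Pi^1_1$ set lies in $L_{\omega_1^X}$. The reals of $L_{\omega_1^X}$ are then exactly those hyperarithmetic in $X$. This applies to $\NG_n$. Let $\gamma$ be the supremum in the statement. Since $\G_n$ is closed under hyperarithmetic reducibility, Theorem \ref{main} gives $\G_n=2^\omega\cap L_\gamma$. So $\gamma_n\le\gamma$ by Corollary \ref{strat}.

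Let $X\in\NG_n$. Then $\KlO^X\in\G_n$, so, as in the last proof, there is a $\B_n$ game all of whose winning strategies compute $\KlO^X$. None of them lies in $L_{\omega_1^X}$. Hence $\omega_1^X<\gamma_n$, and so $\gamma\le\gamma_n$.
\end{proof}

We remark that the number $n$ entered these proofs only through (J1), (J2) and the analysis of Cohen forcing. These hold at each recursive level $1+\xi$, where $\Sigma^0_{1+\xi}(x)$ means r.e.\ in $x^{(\xi)}$. One defines $x^*$ by iterating $J$ along a notation for $\xi$, with effective joins at limits. So Theorem \ref{main} and Corollary \ref{level} also hold with any nonzero recursive ordinal in place of $n$.

\section{ZFC$^-$ and Exactly $n-2$ Iterates of the\\ Power Set of $\omega$ Required}

Let $\ZFC^-_k$ be $\ZFC^-+$ ``$\mathcal P^k(\omega)$ exists'', where $\ZFC^-$ is formulated with Collection and the well-ordering principle. We quote two results, each for every fixed number $r$.
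\begin{itemize}
\item[(D1)] $\ZFC^-_k$ proves determinacy for Boolean combinations of $r$ sets that are $\Sigma^0_{k+3}$ in a real. See \cite{MS} for $k=0$, and \cite[Theorem 1.3]{AK} and \cite{MarBook} for $k>0$.
\item[(D2)] $\Pi^1_2$-CA$_0$ proves determinacy for Boolean combinations of $r$ sets that are $\Sigma^0_2$ \cite{MT,HM}.
\end{itemize}

To show that a theory does not prove $\NG_n$ countable, we need a model in which the members of $\NG_n$ are cofinal in the Turing degrees. As in \cite{RS2,And}, these members will be theories of levels of $L$. We will show that such a theory beats the theories of suitable ill-founded models.

Let $\delta>\omega$ be admissible and $m\ge1$. Call $\delta$ \emph{$(2,m)$-closed} if there are $\omega<\zeta_1<\dots<\zeta_m<\delta$ with each $L_{\zeta_i}\prec_{\Sigma_1}L_\delta$. Call it \emph{$(k+3,m)$-closed} if $L_\delta$ satisfies $\Sigma_m$-Collection and ``there are at least $k$ uncountable cardinals''. For $n\ge2$, let $\alpha_{n,m}$ be the least $(n,m)$-closed ordinal.

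Over KP $+\ V=L$, full Collection and the existence of $k$ uncountable cardinals imply $\ZFC^-_k$. Separation follows by reflection, and the power sets exist by condensation. So each theorem of $\ZFC^-_k$ holds in $L_{\alpha_{k+3,m}}$ for all large $m$.

Fix a recursive theory $K$, true in $L_\beta$ for every limit $\beta>\omega$, with the following axioms. It has Extensionality, Infinity, Pairing, Union and the Foundation scheme. It says that the levels $L_\xi$, with their satisfaction relations and canonical orderings $<_L$, exist up to each ordinal and exhaust the universe. It also says that each nonempty definable class has a $<_L$-least member.

A complete consistent extension $Y$ of $K$ has a unique pointwise definable model $M_Y$, whose elementary diagram is uniformly recursive in $Y$. The set $\mathcal T$ of those $Y$ for which $M_Y$ is an $\omega$-model is $\Pi^0_2$. For $Y\in\mathcal T$, let $\delta(Y)$ be the order type of the standard ordinals of $M_Y$. This is a limit ordinal above $\omega$, and we identify $L_{\delta(Y)}$ with an initial segment of $M_Y$.

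Say that a model with initial segment $L_\delta$ \emph{represents} a relation $P$ on $L_\delta$ if $P$ is the restriction of a relation definable, with parameters, in that model. We use the following form of overspill.
\begin{itemize}
\item[($*$)] Suppose $M_Y$ is an ill-founded $\omega$-model and $\delta=\delta(Y)$. Then $L_\delta$ satisfies Collection for every relation that $M_Y$ represents. In particular, $\delta$ is admissible.
\end{itemize}
Indeed, if witnesses for all $x\in u$ exist in $L_\delta$, then $M_Y$ finds them in $L_\eta$ for every nonstandard $\eta$. There is no least nonstandard ordinal, so the least $\eta$ that works is standard.

The next lemma is a variant of the comparisons in \cite{MS,AK}. We do not need to count the Boolean operations, which allows a short proof.

\begin{lemma}\label{compare}
For $n\ge2$ and $m\ge1$ there is an $R\in\B_n$ with the following property. If $X,Y\in\mathcal T$, $M_X\cong L_\beta$, $M_Y$ is ill-founded, and $\delta(Y)\le\beta<\alpha_{n,m}$, then $X$ beats $Y$.
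\end{lemma}
\begin{proof}
Let $\delta=\delta(Y)$. We describe an algorithm that is given the two theories in unknown order and finds the ill-founded model. Call the models $M$ and $N$. Complexities are relative to the join of the theories. The algorithm decides $\Pi^0_{n-1}$ statements freely, and asks a number of $\Sigma^0_n$ questions bounded in terms of $n$ and $m$. By Lemma \ref{query}, the relation ``the algorithm names the second model'' is then as required.

Let $k=\max(n-3,0)$. Then $L_\delta$ has at most $k$ uncountable cardinals. For if $\kappa$ were the $(k+1)$st, $L_\kappa$ would satisfy $\ZFC^-$, and $\kappa<\alpha_{n,m}$ would be $(n,m)$-closed. Call $a\in M$ and $b\in N$ \emph{twins} if they are the same element of $L_\delta$.

\medskip\noindent\emph{Step 1: recognizing twins.} For $i\le k$ we locate in both models an ordinal $\kappa_i<\delta$ such that $L_\delta$ has at least $i$ uncountable cardinals $\le\kappa_i$. We also find a $\Pi^0_i$ definition of the twin relation on the ordinals below $\kappa_i$. Start with $\kappa_0=\omega$, where the relation is recursive.

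Given $\kappa_i$ and an ordinal $a$ of either model, let $h$ be the $<_L$-least injection of $a$ into $\kappa_i$ in that model, if there is one. Let $w(a)=\{(h(\xi),h(\eta))\mid\xi\le\eta<a\}$. For $a\in M$ and $b\in N$, write $a\sim_ib$ if $w(a)$ and $w(b)$ exist and are the same relation on $\kappa_i$. This is $\Pi^0_{i+1}$. If $a\sim_ib$, then $a$ and $b$ are order isomorphic. Since one model is well-founded, they are twins. Conversely, twins that inject into $\kappa_i$ within $L_\delta$ satisfy $a\sim_ib$, since both models choose the same injection.

Suppose $i<k$. Call an ordinal \emph{unmatched} if $\sim_i$ relates it to nothing in the other model. This is $\Pi^0_{i+2}$. Being the least unmatched ordinal of a model is thus $\Pi^0_{i+3}$, and $i+3\le n-1$. Ask of each model whether it has an unmatched ordinal, and whether it has a least one. If a model has one but no least one, name it and stop.

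Otherwise the ill-founded model has a least unmatched ordinal $\kappa_{i+1}$. It is standard, since all nonstandard ordinals are unmatched. Its twin is the least unmatched ordinal of the other model, and we find both by search. In $L_\delta$ it does not inject into $\kappa_i$, so $L_\delta$ has a cardinal in $(\kappa_i,\kappa_{i+1}]$. Below $\kappa_{i+1}$ the twin relation is $\sim_i$.

If we reach $i=k$, then $L_\delta$ has exactly $k$ uncountable cardinals, and in $L_\delta$ every ordinal injects into $\kappa_k$. So $\sim_k$ is the whole twin relation on ordinals. As $\delta$ is admissible, two arbitrary elements are twins iff their positions in $<_L$, computed in the respective models, exist and are twins. Thus the twin relation is $\Pi^0_{k+1}$.

\medskip\noindent\emph{Step 2, for $n=k+3$.} Fix a universal $\Sigma_m$ formula, written with $\neg$, $\wedge$ and $\exists$. For each subformula in turn, we seek formulas with parameters that represent in $M$ and in $N$ the relation it defines over $L_\delta$. Atomic formulas and connectives are immediate.

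Suppose $P(\bar x,y)$ is represented by $\psi$ in $M$ and by $\psi'$ in $N$. Let $\bar x\in M$ and $\bar x'\in N$ be tuples of twins. Then $\exists y\in L_\delta\,P(\bar x,y)$ holds iff the $<_L$-least solutions of $\psi(\bar x,y)$ in $M$ and of $\psi'(\bar x',y)$ in $N$ both exist and are twins. This condition is $\Pi^0_{k+1}$. Hence it is $\Pi^0_{k+2}$ to say that a given formula with parameters represents $\exists y\,P$ in $M$, and likewise for $N$.

Ask of each model whether such a formula exists. The well-founded model represents every relation definable over $L_\delta$, because $\delta\le\beta$. So if an answer is no, name that model and stop. Otherwise find both formulas by search and continue. If we passed through all the subformulas, then by ($*$) $L_\delta$ would satisfy $\Sigma_m$-Collection. Then $\delta$ would be $(n,m)$-closed, which it is not. So the algorithm stops.

\medskip\noindent\emph{Step 2, for $n=2$.} Here the twin relation is $\Pi^0_1$, and every set is countable in $L_\delta$. Suppose we have located $\zeta<\delta$ in both models, starting with $\zeta=\omega$. For a $\Sigma_1$ formula $\psi$, let $t_M(\psi)$ be the least $\xi>\zeta$ in $M$ such that $L_\xi\models\psi(\zeta)$, if there is one. Define $t_N$ likewise. Then $L_\delta\models\psi(\zeta)$ iff $t_M(\psi)$ and $t_N(\psi)$ exist and are twins. So
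$$C_M=\{t_M(\psi)\mid t_M(\psi)\mbox{ exists and }L_\delta\not\models\psi(\zeta)\}$$
is a $\Sigma^0_1$ set of ordinals outside $L_\delta$, and so is the corresponding set $C_N$. Ask whether each is nonempty and whether each has a least member. These are $\Sigma^0_2$ questions. If one is nonempty with no least member, name that model and stop.

Otherwise the set of values $t_M(\psi)$ with $L_\delta\models\psi(\zeta)$ is definable in $M$. It consists of the values below $\min C_M$, or of all values if $C_M$ is empty. The same set of ordinals is defined in this way in $N$. In the ill-founded model every nonstandard ordinal bounds it, so its supremum $\zeta'$ is less than $\delta$. From these definitions we locate $\zeta'$ in both models.

The elements $\Sigma_1$-definable from $\zeta$ in $L_\delta$ form a $\Sigma_1$-elementary substructure. It is transitive, because every set is countable in $L_\delta$, and the values just considered are cofinal in its ordinals. So it equals $L_{\zeta'}$, and $\zeta'>\zeta$. Repeat with $\zeta'$ in place of $\zeta$. As $\delta$ is not $(2,m)$-closed, the algorithm stops within $m$ rounds.
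\end{proof}

\begin{lemma}\label{master}
Let $n\ge2$, let $Z$ be a real in $L_{\alpha_{n,m}}$, and let $\beta$ be the least limit ordinal above $\omega$ with $Z\in L_\beta$. Then $X=\Th(L_\beta)$ lies in $L_{\beta+\omega}$, computes $Z'$, and belongs to $\NG_n$.
\end{lemma}
\begin{proof}
We have $\beta=\eta+\omega<\alpha_{n,m}$ for a limit $\eta$, and some real lies in $L_\beta\setminus L_\eta$. The $<_L$-least such real and $\eta$ are definable in $L_\beta$. So the definable elements collapse to a level $L_{\eta'+\omega}$ containing that real, with $\eta'\le\eta$ a limit. This forces $\eta'=\eta$. Hence $L_\beta$ is pointwise definable and $M_X\cong L_\beta$. So $X$ computes every real of $L_\beta$, including $Z'$. Clearly $X\in L_{\beta+\omega}$.

Suppose $X$ is $n$-generic relative to $T$. Since $\mathcal T$ is $\Pi^0_2$, comeager many paths $Y$ in some neighborhood of $X$ lie in $\mathcal T$. Since $X\not\le_TT$, only meager many paths compute $X$. Discard these, and also the countably many theories of levels $L_\delta$ with $\delta\le\beta$. For each remaining $Y$ we have $\delta(Y)\le\beta$, as otherwise $X\in M_Y$ and $X\le_TY$. It follows that $M_Y$ is ill-founded. By Lemma \ref{compare}, $X$ beats all these $Y$, contradicting Lemma \ref{beat}.
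\end{proof}

\begin{theorem}\label{power}
For $n\ge1$ and $k\ge0$, the theory $\ZFC^-_k$ proves that $\NG_n$ is countable if and only if $n\le k+2$.
\end{theorem}
\begin{proof}
The proof of Theorem \ref{upper} uses only $\ZFC^-$ and the determinacy of $\B_n(Z)$ games. (In Lemma \ref{select}, take each strategy to be the first suitable one in a fixed list of $\G_n$.) If $n\le k+2$, all these games are $\Sigma^0_{k+3}(Z)$, so (D1) with $r=1$ suffices.

Let $n\ge k+3$ and suppose the statement is provable. Then it holds in $L_\alpha$ for some $\alpha=\alpha_{k+3,m}$. Let $Z\in L_\alpha$ be a real whose columns list $\NG_n$ as computed in $L_\alpha$. Lemma \ref{master} gives an $X\in L_\alpha$ with $Z'\le_TX$ and $X\in\NG_{k+3}\subseteq\NG_n$. Membership in $\NG_n$ is $\Pi^1_1$, so it passes down to $L_\alpha$. Thus $X$ is a column of $Z$, which is absurd.
\end{proof}

\begin{theorem}\label{ordinals}
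For $n\ge2$ we have $\gamma_n=\sup_m\alpha_{n,m}$.
\end{theorem}
\begin{proof}
Let $\alpha$ be the supremum. By Lemma \ref{master} and Corollary \ref{level}, every real of $L_\alpha$ lies in $L_{\gamma_n}$. By minimality, $L_{\alpha_{n,m}}$ is pointwise definable, so its theory is not one of its elements. By reflection, $\alpha_{n,m}<\alpha_{n,m'}$ for large $m'$, so that theory lies in $L_\alpha$. Hence $\alpha_{n,m}<\gamma_n$ for every $m$.

Conversely, fix a $\B_n$ game. That a given strategy wins is a $\Pi^1_1$ statement, and so says that an associated tree has no path. Let $\theta$ be the $\Sigma_1$ sentence saying that for some strategy this tree has a rank function. It suffices to show that $\theta$ holds in some $L_{\alpha_{n,m}}$. For $n=k+3$ this is so because $\ZFC^-_k$ proves $\theta$, by (D1).

Let $n=2$, and suppose $\theta$ fails in every $L_{\alpha_{2,m}}$. If $\zeta<\delta$ and $L_\zeta\prec_{\Sigma_1}L_\delta$, then $\zeta$ is a limit of admissibles, so in $L_\zeta$ every tree on $\omega$ has a path or a rank function. By compactness there is a model of KP $+\ V=L+\neg\theta$ with ordinals $\zeta_1<\zeta_2<\cdots$ such that each $L_{\zeta_i}$ is $\Sigma_1$-elementary and has this property. In the union of the $L_{\zeta_i}$, each $\Sigma^1_2$ formula is equivalent to a $\Sigma_1$ formula, and so is absolute to any $L_{\zeta_i}$ containing its parameters. The reals of the union therefore satisfy $\Pi^1_2$-CA$_0$. By (D2), $\theta$ holds in the union and hence in the model, a contradiction.
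\end{proof}

\section{1-generics and Hyperdegrees}

For $n=1$ both bounds can be stated in terms of the hyperjump.

\begin{prop}\label{gone}
$\G_1$ is the set of reals recursive in $\KlO^{(j)}$ for some $j\in\omega$. Hence $\gamma_1=\omega^{CK}_\omega$.
\end{prop}
\begin{proof}
These reals lie in $\G_1$ by Lemma \ref{closure}. Conversely, let $A$ be a Boolean combination of $r$ relations that are $\Sigma^0_1$. For a number $e$ and a position $p$, let $F(e,p)$ be the set of those relations verified from $e$ and $p$ in $|p|$ steps. Let $W_j$ be the set of $(e,p)$ such that $|F(e,p)|\ge j$ and I wins the $e$th game from $p$. Then $W_{r+1}=\emptyset$.

If $|F(e,p)|=j$, the game from $p$ may be stopped as soon as $F$ grows, and then decided by $W_{j+1}$. If $F$ never grows, the winner is determined by $F(e,p)$. The resulting game is open or closed relative to $W_{j+1}$, uniformly. So $W_j\le_T\KlO^{W_{j+1}}$, and $W(A)\le_T\KlO^{(r+1)}$.

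The ordinal $\omega_1^{\KlO^{(j)}}$ is the $(j+1)$st admissible above $\omega$. The value of $\gamma_1$ now follows from Theorem \ref{main} and Corollary \ref{level}.
\end{proof}

In particular, every real computing $\KlO^{(\omega)}$ is 1-generic relative to some perfect tree. No finite iterate of the hyperjump has this property, and there are simple witnesses.

\begin{prop}\label{left}
For each $j\in\omega$, the Turing degree of $\KlO^{(j)}$ contains a member of $\NG_1$.
\end{prop}
\begin{proof}
Recursive reals lie in $\NG_1$, so let $j\ge1$. We form columns with a pairing function that is increasing in each argument. For $h\in\omega^\omega$, let $P(h)$ be the set of $f$ such that, for every $e$, column $e$ of $f$ is either $1,0,0,\dots$ or $0$ followed by a member of the $e$th $\Pi^0_1(h)$ subset of $\omega^\omega$. This set is nonempty and uniformly $\Pi^0_1(h)$. Its lexicographically least member $\ell(h)$ is recursive in $\KlO^h$. Column $e$ of $\ell(h)$ begins with $0$ iff the $e$th set is nonempty, so $\ell(h)\equiv_T\KlO^h$.

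Let $g_0$ be the zero function, and let $Q$ be the $\Pi^0_1$ set of tuples $(g_1,\dots,g_j)$ with $g_{i+1}\in P(g_i)$ for all $i<j$. Order tuples by comparing lexicographically the first coordinates at which they differ. This order is in $\B_1$. The least member of $Q$ is $(\ell(g_0),\ell^2(g_0),\dots,\ell^j(g_0))$, which has the degree of $\KlO^{(j)}$. It beats every other tuple under the $\B_1$ relation
$$R(\bar f,\bar g)\ \leftrightarrow\ \bar f\in Q\ \wedge\ (\bar g\notin Q\ \vee\ \bar f<\bar g).$$
Apply Corollary \ref{champ}.
\end{proof}

We can now describe $\NG_n$ up to hyperarithmetic equivalence.

\begin{theorem}\label{hyper}
For every $n\ge1$, a real $Z$ has the same hyperdegree as a member of $\NG_n$ if and only if $Z\in L_{\omega_1^Z}$ and $\omega_1^Z<\gamma_n$.
\end{theorem}
\begin{proof}
The condition is invariant under hyperarithmetic equivalence, so it is necessary by Corollary \ref{level}. Suppose it holds. If $n\ge2$, Theorem \ref{ordinals} and Lemma \ref{master} give an $X\in\NG_n\cap L_{\omega_1^Z}$ with $Z\le_TX$. This $X$ has the hyperdegree of $Z$. If $n=1$, then $\omega_1^Z=\omega_1^X$ for one of the reals $X\in\NG_1$ of Proposition \ref{left}. Both $X$ and $Z$ lie in $L_{\omega_1^Z}$, so each is hyperarithmetic in the other.
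\end{proof}

These results do not determine which Turing degrees meet $\NG_n$. That depends on more than the hyperdegree, since the hyperarithmetic reals include both recursive and $n$-generic ones. We do not know a structural description of these Turing degrees, even for $n=1$.

\begin{thebibliography}{99}
\bibitem{AK} J. P. Aguilera and T. Kouptchinsky, The limits of determinacy in higher-order arithmetic, arXiv:2411.04786, 2024.
\bibitem{And} B. A. Anderson, Reals $n$-generic relative to some perfect tree, \emph{J. Symbolic Logic} 73 (2008), 401--411.
\bibitem{Fr} H. Friedman, Higher set theory and mathematical practice, \emph{Ann. Math. Logic} 2 (1971), 325--357.
\bibitem{HM} C. Heinatsch and M. M\"ollerfeld, The determinacy strength of $\Pi^1_2$-comprehension, \emph{Ann. Pure Appl. Logic} 161 (2010), 1462--1470.
\bibitem{Joc} C. G. Jockusch, Jr., Degrees of generic sets, in \emph{Recursion Theory: its Generalisations and Applications}, Cambridge University Press, 1980, 110--139.
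\bibitem{Ke} A. S. Kechris, The theory of countable analytical sets, \emph{Trans. Amer. Math. Soc.} 202 (1975), 259--297.
\bibitem{KeBook} A. S. Kechris, \emph{Classical Descriptive Set Theory}, Springer, 1995.
\bibitem{Martin} D. A. Martin, Borel determinacy, \emph{Ann. of Math.} 102 (1975), 363--371.
\bibitem{MarBook} D. A. Martin, \emph{Determinacy of Infinitely Long Games}, book draft, 2020.
\bibitem{MT} M. O. MedSalem and K. Tanaka, $\Delta^0_3$-determinacy, comprehension and induction, \emph{J. Symbolic Logic} 72 (2007), 452--462.
\bibitem{MS} A. Montalb\'an and R. A. Shore, The limits of determinacy in second order arithmetic, \emph{Proc. London Math. Soc.} 104 (2012), 223--252.
\bibitem{Mos} Y. N. Moschovakis, \emph{Descriptive Set Theory}, second edition, American Mathematical Society, 2009.
\bibitem{RS1} J. Reimann and T. A. Slaman, Measures and their random reals, \emph{Trans. Amer. Math. Soc.} 367 (2015), 5081--5097.
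\bibitem{RS2} J. Reimann and T. A. Slaman, Effective randomness for continuous measures, \emph{J. Amer. Math. Soc.} 35 (2022), 467--512.
\bibitem{Sacks} G. E. Sacks, \emph{Higher Recursion Theory}, Springer, 1990.
\end{thebibliography}
\end{document}
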